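\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\Res}{\mathbf{R}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
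\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Modular generalized Springer correspondence via a slice]{The modular generalized Springer correspondence via a Slodowy slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the modular generalized Springer correspondence of Achar, Henderson, Juteau and Riche. For a distinguished nilpotent element $x$ of a Levi subgroup $L$, a Slodowy slice splits the component group of the stabilizer of $x$ in $N_G(L)$ canonically as $A_L(x)\times N_G(L)/L$. The disjointness and the parametrization of induction series both follow at once. The argument is the same in all types.
\end{abstract}

\maketitle

\section{Introduction}

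\subsection{Summary}
Lusztig's generalized Springer correspondence~\cite{Lu1} was extended to coefficients of positive characteristic by Achar, Henderson, Juteau and Riche: first for $\mathrm{GL}(n)$ \cite{AHJR1}, then for classical groups~\cite{AHJR2}, and finally for all connected reductive groups~\cite{AHJR3}. Here we give a short proof of the main theorem of~\cite{AHJR2}, and of its extension in~\cite{AHJR3}. Like those papers, we start from the formula in~\cite{AHJR1} for the Fourier transform of an induced cuspidal sheaf. From there the main tools are $\fsl_2$-triples and the Bruhat decomposition. No result of~\cite{AHJR2} or~\cite{AHJR3} is used.

\subsection{Statement of the main result}
Let $G$ be a complex connected reductive group, with Lie algebra $\fg$ and nilpotent cone $\cN_G$, and let $\bk$ be a field of characteristic $\ell>0$. Write $\fN_{G,\bk}$ for the set of pairs $(\cO,\cE)$ formed by a nilpotent orbit and an irreducible $G$-equivariant $\bk$-local system on it, and $\fN^\cusp_{G,\bk}$ for the subset of cuspidal pairs. A cuspidal pair $(\cO_L,\cE_L)$ for a Levi subgroup $L$ determines an induction series $\fN_{G,\bk}^{(L,\cO_L,\cE_L)}\subset\fN_{G,\bk}$; the definitions are in \S\ref{ss:series}. Choose one Levi subgroup in each conjugacy class, and call the resulting set $\fL$.

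Following~\cite{AHJR2}, call $G$ \emph{classical} if its root system has no component of exceptional type. For such $G$, call $\bk$ \emph{big enough} if $t^n-1$ splits over $\bk$ whenever there is a component of type $\mathbf A_{n-1}$, and $t^4-1$ splits over $\bk$ whenever there is a component of type $\mathbf B$ or $\mathbf D$.

\begin{thm}\label{thm:main}
Suppose that $G$ is classical and $\bk$ is big enough or, more generally, that $G$ is arbitrary and
\begin{equation}\label{eqn:split}
\text{$\bk$ is a splitting field for $G_y/G_y^\circ$ for every distinguished $y\in\cN_G$.}
\end{equation}
Then
\begin{equation}\label{eqn:disjoint}
\fN_{G,\bk}=\bigsqcup_{L\in\fL}\ \bigsqcup_{(\cO_L,\cE_L)\in\fN^\cusp_{L,\bk}}\fN_{G,\bk}^{(L,\cO_L,\cE_L)},
\end{equation}
and each series admits a canonical bijection
\begin{equation}\label{eqn:bijection}
\fN_{G,\bk}^{(L,\cO_L,\cE_L)}\longleftrightarrow\Irr(\bk[N_G(L)/L]).
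\end{equation}
Together these give the modular generalized Springer correspondence
\[
\fN_{G,\bk}\longleftrightarrow\bigsqcup_{L\in\fL}\ \bigsqcup_{(\cO_L,\cE_L)\in\fN^\cusp_{L,\bk}}\Irr(\bk[N_G(L)/L]).
\]
\end{thm}

The classical case is~\cite[Theorem 1.1]{AHJR2}, and the general case contains~\cite[Theorem 1.1]{AHJR3}. Proposition~\ref{prop:comparison} shows that~\eqref{eqn:bijection} is the same bijection as in those papers. We do not revisit their classification of cuspidal pairs or their explicit computations.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
The Fourier transform identifies an induction series with the set of simple quotients of an induced representation $\mathrm{Ind}_A^\Gamma V$. Here
\[
A=L_x/L_x^\circ\quad\subset\quad\Gamma=N_G(L)_x/L_x^\circ,
\]
the nilpotent element $x$ is distinguished in the Lie algebra of $L$, and $V$ is an irreducible representation of $A$. Put $W=N_G(L)/L$. We prove that there is a canonical decomposition
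\begin{equation}\label{eqn:product}
\Gamma=A\times W.
\end{equation}
The simple quotients are then the $V\boxtimes E$ with $E\in\Irr(\bk[W])$. This gives the parametrization. It also gives disjointness, because $V\boxtimes E$ determines $V$.

To prove~\eqref{eqn:product}, take a Slodowy slice $S$ to the orbit induced from $x$. For $z$ generic in the centre of the Lie algebra of $L$, we construct $\gamma(z)\in G$ moving $x+z$ into $S$. The Bruhat decomposition shows that the orbit of $x+z$ meets $S$ only once. Consequently $\gamma(wz)^{-1}\gamma(z)$ is a lift of $w\in W$ to $N_G(L)_x$. These lifts are multiplicative in $\Gamma$ by their very form. They commute with $A$ because $\gamma(z)$ is determined by a uniqueness property.

\subsection{Remarks on earlier work}
In~\cite{AHJR2}, disjointness is proved by induction on the rank, together with a classification of the cuspidal pairs in each classical type. The parametrization is obtained by extending local systems to a relative normalization, following Lusztig~\cite{Lu3} and Bonnaf\'e~\cite{Bo2}. The simplest earlier proof known to us is that of~\cite{AHJR3}. It keeps this parametrization, and replaces the classification by a Mackey formula and a case-by-case study of the action of $N_G(L)$ on distinguished orbits and their local systems. The decomposition~\eqref{eqn:product} replaces all three ingredients. The type of $G$ appears below only in Lemma~\ref{lem:field}, which translates the hypothesis on roots of unity.

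Several ideas are borrowed. The use of the Fourier transform goes back to~\cite{Lu2,Mi}, and the normalization by means of the induced orbit to~\cite{Lu1}. The group $\Gamma$ and the covering on which it acts come from~\cite{Bo2}, and the description of a series by $\mathrm{Ind}_A^\Gamma V$ is pointed out in~\cite[Remark 3.3]{AHJR2}. Bonnaf\'e~\cite{Bo2} obtains a product decomposition of $\Gamma$ when $L_x/L_x^\circ\cong G_x/G_x^\circ$. That hypothesis holds for cuspidal pairs in characteristic $0$, but can fail for modular ones. Lemma~\ref{lem:triple} is close to his results in~\cite{Bo1} on classes induced from distinguished classes.

When $L$ is a maximal torus, $S$ is Kostant's slice, and the second half of Lemma~\ref{lem:gamma} is a form of his decomposition lemma (\cite[Theorem 1.2]{Ko}, \cite[Lemma 2.1]{GG}). For general $L$, the map $z\mapsto\gamma(z)\cdot(x+z)$ is of the kind used by Katsylo~\cite{Ka} to study sheets; see~\cite{Bu} for an account and~\cite{Fr} for recent developments. Lemma~\ref{lem:once} could be deduced from Katsylo's theorem, but we prove it directly. What appears to be new is the use of the slice to prove~\eqref{eqn:product} for every distinguished $x$, and the resulting proof of Theorem~\ref{thm:main}.

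\subsection{Organization of the paper}
Section~\ref{sec:generalities} states the results that we quote and carries out the reduction to $\mathrm{Ind}_A^\Gamma V$. Section~\ref{sec:gamma}, which involves no sheaves, proves~\eqref{eqn:product}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Generalities}\label{sec:generalities}

\subsection{Some notation}\label{ss:notation}
Lie algebras are denoted by the corresponding gothic letters. For a subgroup $H\subset G$ and $v\in\fg$, let $H_v$ be the stabilizer and $A_H(v)=H_v/H_v^\circ$. The unipotent radical of a parabolic subgroup $P$ is $U_P$. For a Levi subgroup $L$, let $\fz_L$ be the centre of $\fl$, and put $\fz_L^\circ=\{z\in\fz_L\mid G_z=L\}$. Stabilizers of semisimple elements of $\fg$ are connected, so $\fz_L^\circ$ is the complement of finitely many hyperplanes in $\fz_L$. In particular it is connected.

For an orbit $\cO\subset\cN_L$, consider the action map
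\[
\varpi:G\times^L(\cO+\fz_L^\circ)\longrightarrow Y_{(L,\cO)}:=G\cdot(\cO+\fz_L^\circ).
\]
The varieties $Y_{(L,\cO)}$ are smooth, irreducible and locally closed in $\fg$. Two of them are equal if the pairs $(L,\cO)$ are $G$-conjugate, and disjoint otherwise~\cite[\S6]{Lu3}. The map $\varpi$ is a finite \'etale covering~\cite[proof of Lemma 5.1.28]{Le}. If $\cE$ is an $L$-equivariant local system on $\cO$, then $\cE\boxtimes\ubk_{\fz_L^\circ}$ induces a $G$-equivariant local system $\widetilde\cE$ on the source of $\varpi$.

\subsection{Induction series}\label{ss:series}
The simple objects of the category $\Perv_G(\cN_G,\bk)$ of equivariant perverse sheaves are the $\IC(\cO,\cE)$ with $(\cO,\cE)\in\fN_{G,\bk}$. Let $P$ be a parabolic subgroup with Levi factor $L$. We use the induction functor $\Ind^G_{L\subset P}$ of~\cite[\S2.1]{AHJR1} and its left adjoint ${}'\Res^G_{L\subset P}$, whose stalks are
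\begin{equation}\label{eqn:stalk}
({}'\Res^G_{L\subset P}\cF)_x=R\Gamma_c(x+\fu_P,\cF)\qquad(x\in\cN_L).
\end{equation}
A pair $(\cO,\cE)$ is \emph{cuspidal} if ${}'\Res^G_{L\subset P}\IC(\cO,\cE)=0$ whenever $P\ne G$; using the right adjoint instead gives the same notion~\cite[Proposition 2.1]{AHJR1}. For $(\cO_L,\cE_L)\in\fN_{L,\bk}^\cusp$, the \emph{induction series} $\fN_{G,\bk}^{(L,\cO_L,\cE_L)}$ labels the simple quotients of $\Ind_{L\subset P}^G\IC(\cO_L,\cE_L)$.

Fix a nondegenerate invariant symmetric form on $\fg$, and let $\bT_\fg$ be the associated Fourier--Sato transform. It is an autoequivalence of the category of conic $G$-equivariant perverse sheaves on $\fg$, which contains $\Perv_G(\cN_G,\bk)$. We quote three facts from~\cite[Corollaries 2.7, 2.12 and 2.18]{AHJR1}.
\begin{itemize}
\item[(F1)] Every element of $\fN_{G,\bk}$ lies in some induction series.
\item[(F2)] For each $(\cO_L,\cE_L)\in\fN_{L,\bk}^\cusp$ there is a unique $(\cO_L',\cE_L')\in\fN_{L,\bk}^\cusp$ with
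\[
\bT_\fl\,\IC(\cO_L,\cE_L)\cong\IC(\cO_L'+\fz_L,\cE_L'\boxtimes\ubk_{\fz_L}).
\]
\item[(F3)] With this notation, $\bT_\fg\,\Ind_{L\subset P}^G\IC(\cO_L,\cE_L)\cong\IC(Y_{(L,\cO_L')},\varpi_*\widetilde{\cE_L'})$.
\end{itemize}
The map $(\cO_L,\cE_L)\mapsto(\cO_L',\cE_L')$ is injective, since $\bT_\fl$ is an equivalence.

An intermediate extension $\IC(Y,\cL)$ has no nonzero quotient supported on the boundary of $Y$. Its simple quotients are therefore the $\IC(Y,\cD)$ with $\cD$ a simple quotient of $\cL$ (see~\cite[Proposition 2.28]{Ju}). So (F3) gives a canonical bijection
\begin{equation}\label{eqn:fourier}
\fN_{G,\bk}^{(L,\cO_L,\cE_L)}\longleftrightarrow\{\text{simple quotients of }\varpi_*\widetilde{\cE_L'}\}/\cong,
\end{equation}
in which $(\cO,\cE)$ corresponds to $\cD$ when $\bT_\fg\,\IC(\cO,\cE)\cong\IC(Y_{(L,\cO_L')},\cD)$.

\subsection{Cuspidal pairs and distinguished orbits}
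A nilpotent element, or its orbit, is \emph{distinguished} if it lies in no proper Levi subalgebra. The next statement is~\cite[Proposition 2.6]{AHJR2}. We prove it by the standard localization argument for Euler characteristics.

\begin{prop}\label{prop:distinguished}
The orbit in a cuspidal pair is distinguished.
\end{prop}

\begin{proof}
Let $\cF=\IC(\cO,\cE)$, and suppose that $x\in\cO\cap\fl$, where $L$ is a Levi factor of $P\neq G$. Choose a central cocharacter of $L$ with positive weights on $\fu_P$. Through it $\C^\times$ acts on $x+\fu_P$, and $x$ is the only fixed point. For each nilpotent orbit $\cC$, the variety $(\cC\cap(x+\fu_P))\setminus\{x\}$ is $\C^\times$-stable and has no fixed point, so its Euler characteristic is $0$. The cohomology sheaves of $\cF$ are locally constant on it, so it contributes $0$ to the Euler characteristic of~\eqref{eqn:stalk}. That Euler characteristic is thus $\chi(\cF_x)=\pm\operatorname{rank}\cE\ne0$, and $\cF$ is not cuspidal.
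\end{proof}

\subsection{Local systems and Galois coverings}\label{ss:cover}
Fix a Levi subgroup $L$, an orbit $\cO\subset\cN_L$ and a point $x\in\cO$. Abbreviate
\begin{gather*}
\fz=\fz_L,\qquad\fz^\circ=\fz_L^\circ,\qquad Y=Y_{(L,\cO)},\qquad N=N_G(L),\\
W=N/L,\qquad A=L_x/L_x^\circ,\qquad\Gamma=N_x/L_x^\circ.
\end{gather*}
The source of $\varpi$ is $G/L_x\times\fz^\circ$, so
\[
\pi:\widehat Y:=G/L_x^\circ\times\fz^\circ\longrightarrow Y,\qquad(gL_x^\circ,z)\longmapsto g\cdot(x+z)
\]
is a connected finite covering. The group $\Gamma$ acts freely on $\widehat Y$ by
\[
n\cdot(gL_x^\circ,z)=(gn^{-1}L_x^\circ,\ n\cdot z),
\]
commuting with $G$. If $n\in G$ and $n\cdot(x+z)=x+z'$ with $z,z'\in\fz^\circ$, then $n\cdot x=x$ and $n\cdot z=z'$ by the Jordan decomposition, so $n\in N_x$. Hence the fibres of $\pi$ are the $\Gamma$-orbits, and $\pi$ is Galois with group $\Gamma$.

A representation $F$ of $\Gamma$ thus gives a local system $\cL_F=\widehat Y\times^\Gamma F$ on $Y$. The functor $F\mapsto\cL_F$ is inflation along a surjection $\pi_1(Y)\to\Gamma$. It is therefore fully faithful and compatible with tensor products, and its image is closed under quotients. If $\cE$ is an $L$-equivariant local system on $\cO$ and $V$ is the $A$-module $\cE_x$, then $\widetilde\cE=\widehat Y\times^AV$. Consequently
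\begin{equation}\label{eqn:induced}
\varpi_*\widetilde\cE\cong\cL_{\mathrm{Ind}_A^\Gamma V}.
\end{equation}

\section{Study of the group $\Gamma$}\label{sec:gamma}

\subsection{Overview}
We keep the notation of \S\ref{ss:cover}. A \emph{Slodowy slice} to a nilpotent orbit is an affine space $y+\fg^f$, where $(y,h,f)$ is an $\fsl_2$-triple with $y$ in the orbit, and $\fg^f=\ker\ad f$. The zero triple is allowed.

\begin{thm}\label{thm:product}
Assume that $\cO$ is distinguished in $\fl$.
\begin{enumerate}
\item $\overline Y\cap\cN_G$ is the closure of a distinguished $G$-orbit $\cO^G$, and $A$ is a quotient of $A_G(y)$ for $y\in\cO^G$.
\item $N$ preserves $\cO$. Equivalently, $\Gamma/A=W$.
\item The projection $\Gamma\to W$ has a homomorphic section $s$ with $\Gamma=A\times s(W)$.
\item For any Slodowy slice $S$ to $\cO^G$, the variety $S\cap Y$ is connected, and $s(W)$ is the stabilizer of each connected component of $\pi^{-1}(S\cap Y)$.
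\end{enumerate}
\end{thm}

Part (4) determines $s$, so the decomposition in (3) is canonical. The orbit $\cO^G$ is the one induced from $\cO$ in the sense of Lusztig and Spaltenstein~\cite[\S7.1]{CM}.

\subsection{Preliminary results}
An $\fsl_2$-triple $(y,h,f)$ grades $\fg=\bigoplus_i\fg_i$ by the eigenvalues of $\ad h$. Let $M=G_h$, let $Q$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$, and let $U^-=\exp\fg_{<0}$. We use the following textbook facts~\cite[Chapter 3 and \S8.2]{CM}, for $G$ and for $L$.
\begin{itemize}
\item[(S1)] The map $\ad y:\fg_i\to\fg_{i+2}$ is injective for $i<0$ and surjective for $i\geq0$. Also $\fg=[\fg,y]\oplus\fg^f$ and $\fg^f\subset\fg_{\le0}$.
\item[(S2)] We have $G_y\subset Q$. The group $M_y$ fixes $f$, and $M_y/M_y^\circ=A_G(y)$.
\item[(S3)] All triples with $y$ in a given orbit are conjugate. The dominant conjugate of $h$ determines the orbit.
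\item[(S4)] The element $y$ is distinguished if and only if its centralizer in $\fg_0$ is $\fz_G$. In that case the grading is even, that is, $\fg_i=0$ for odd $i$.
\end{itemize}
If the grading is even, then $Q\cdot y$ is open in $\fg_{>0}$ by (S1), and for $k\in G$ we have
\begin{equation}\label{eqn:richardson}
k^{-1}\cdot y\in\fg_{>0}\quad\Longrightarrow\quad k\in Q.
\end{equation}
Indeed, the $Q$-orbit of $k^{-1}\cdot y$ has dimension at least $\dim Q-\dim G_y=\dim Q\cdot y$. So it is also open in $\fg_{>0}$, and equals $Q\cdot y$. Hence $k\in G_yQ=Q$.

From now on $\cO$ is distinguished. Choose a parabolic subgroup $P$ with Levi factor $L$, a maximal torus $T\subset L$, and a Borel subgroup $B$ with $T\subset B\subset P$. Let $\Delta_L\subset\Delta$ be the simple roots of $L$ and $G$. After conjugating $x$ by $L$, we may assume that it belongs to a triple $(x,h_L,f_L)$ in $\fl$ with $h_L\in\ft$ dominant for $\Delta_L$. Define $h\in\ft\cap[\fg,\fg]$ by
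\begin{equation}\label{eqn:h}
\alpha(h)=\alpha(h_L)\ \text{ for }\alpha\in\Delta_L,\qquad\alpha(h)=2\ \text{ for }\alpha\in\Delta\setminus\Delta_L.
\end{equation}
Choose nonzero root vectors $e_\alpha$, and put
\[
e=\sum_{\alpha\in\Delta\setminus\Delta_L}e_\alpha\in\fu_P,\qquad y=x+e.
\]
Let $\fg_i$, $M$, $Q$ and $U^-$ be defined by this $h$. The grading is even, it extends the grading of $\fl$ by $h_L$, and $x,e\in\fg_2$. Since $h$ is dominant and positive on $\Delta\setminus\Delta_L$, we have $\fg_0\subset\fl$ and $M=L_{h_L}$. Thus (S4) for $L$ says that
\begin{equation}\label{eqn:centralizer}
\{a\in\fg_0\mid[a,x]=0\}=\fz.
\end{equation}

\begin{lem}\label{lem:triple}
\begin{enumerate}
\item There is an $\fsl_2$-triple $(y,h,f)$, and $y$ is distinguished in $\fg$.
\item The group $M_y$ is contained in $L_x$ and maps onto $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in\fg_0$, the components of $[a,y]$ in $\fl$ and in $\fu_P$ are $[a,x]$ and $[a,e]$.

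(1) Suppose that $a\in\fg_0$ and $[a,y]=0$. Then $a\in\fz$ by~\eqref{eqn:centralizer}, and $[a,e]=0$ shows that the remaining simple roots vanish on $a$. So the centralizer of $y$ in $\fg_0$ is $\fz_G$.

Take any triple $(y,h',f')$. Let $h_0$ be the component of $h'$ in $\fg_0$, and $f$ the component of $f'$ in $\fg_{-2}$. Then $[y,f]=h_0$ and $[h_0,y]=2y$. So $h-h_0$ is an element of $\fg_0\cap[\fg,\fg]$ that centralizes $y$, which forces $h=h_0$. Thus $(y,h,f)$ is a triple, and $y$ is distinguished by (S4).

(2) Since $M$ preserves $\fl$ and $\fu_P$, we have $M_y=M_x\cap M_e\subset L_x$. Let $Z=Z(L)^\circ$, a central subgroup of $M$ contained in $L_x^\circ$. By (S1), any $v\in\fg_2\cap\fu_P$ equals $[a,y]$ for some $a\in\fg_0$. Then $[a,x]=0$, so $a\in\fz$ and $v=[a,e]$. This shows that $Z\cdot e$ is open in $\fg_2\cap\fu_P$.

For $m\in M_x$, the orbit $Z\cdot(m\cdot e)=m\cdot(Z\cdot e)$ is open as well, so $m\cdot e\in Z\cdot e$. Therefore $M_x=ZM_y$. Finally, $M_x$ maps onto $A$ by (S2) for $L$.
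\end{proof}

\subsection{Geometry}
Let $S=y+\fg^f$, for the triple of Lemma~\ref{lem:triple}.

\begin{lem}\label{lem:gamma}
For $z\in\fz^\circ$ there is a unique $p(z)\in U_P$ with $p(z)\cdot(x+z)=y+z$. For $z\in\fz$ there is a unique $u(z)\in U^-$ with $u(z)\cdot(y+z)\in S$. The maps $p$ and $u$ are morphisms, and their values commute with $M_y$.
\end{lem}

\begin{proof}
Grade $\fu_P$ in positive degrees by a central cocharacter of $L$, and write the unknown element of $U_P$ as $\exp(a_1+a_2+\cdots)$. In degree $i$, the equation to be solved prescribes $[a_i,x+z]$ as a polynomial in $z,a_1,\dots,a_{i-1}$. The operator $\ad(x+z)$ preserves each degree, and is invertible on $\fu_P$ because its semisimple part $\ad z$ is. So the $a_i$ are determined one after another, as regular functions of $z$.

Likewise, write the unknown element of $U^-$ as $\exp(b_{-2}+b_{-4}+\cdots)$ with $b_j\in\fg_j$. It sends $y+z$ into $y+\fg_{\le0}$. For $j\le0$, the component of the image in $\fg_j$ is $[b_{j-2},y]$ plus a polynomial in $z,b_{-2},\dots,b_j$. By (S1), exactly one value of $b_{j-2}$ puts this component in $\fg^f$, and that value is polynomial in $z$.

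The group $M_y$ fixes $x$, $y$ and $z$, preserves $S$, and normalizes $U_P$ and $U^-$. By uniqueness it centralizes $p(z)$ and $u(z)$.
\end{proof}

Define $\sigma(z)=u(z)\cdot(y+z)\in S$ for $z\in\fz$. For $z\in\fz^\circ$ put $\gamma(z)=u(z)p(z)$, so that
\begin{equation}\label{eqn:sigma}
\sigma(z)=\gamma(z)\cdot(x+z).
\end{equation}

\begin{lem}\label{lem:once}
For $z\in\fz$, the only point of $S$ in the $G$-orbit of $y+z$ is $\sigma(z)$.
\end{lem}

\begin{proof}
Suppose that $v=g\cdot(y+z)\in S$. By the Bruhat decomposition, $g=ukq$ with $u\in U^-$, $k\in MN_G(T)$ and $q\in Q$. The affine space $y+\fg_{\le0}$ is $U^-$-stable and contains $S$. The affine space $z+\fg_{>0}$ is $Q$-stable, because $M$ fixes $z$. Hence
\begin{equation}\label{eqn:meet}
u^{-1}\cdot v\ \in\ (y+\fg_{\le0})\cap k\cdot(z+\fg_{>0}).
\end{equation}
Since $k\in MN_G(T)$, the element $k\cdot z$ lies in $\fg_0$ and the subspace $k\cdot\fg_{>0}$ is graded. Taking components of degree $2$ in~\eqref{eqn:meet} gives $y\in k\cdot\fg_{>0}$. So $k\in Q$ by~\eqref{eqn:richardson}, and~\eqref{eqn:meet} becomes
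\[
u^{-1}\cdot v\in(y+\fg_{\le0})\cap(z+\fg_{>0})=\{y+z\}.
\]
Lemma~\ref{lem:gamma} now gives $u=u(z)$ and $v=\sigma(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}
(1) By Lemma~\ref{lem:gamma}, $y+\fz^\circ\subset Y$, so $y\in\overline Y$. On the other hand $Y\subset G\cdot(\fz+\fg_{>0})$, and this set is closed because $\fz+\fg_{>0}$ is $Q$-stable and $G/Q$ is complete. Its nilpotent elements form $G\cdot\fg_{>0}=\overline{G\cdot y}$. Hence $\overline Y\cap\cN_G=\overline{G\cdot y}$. The other assertions follow from Lemma~\ref{lem:triple} and (S2).

(2) Let $n\in N$. The orbit $n\cdot\cO$ is distinguished and $Y_{(L,n\cdot\cO)}=Y$. Carry out the construction~\eqref{eqn:h} for $n\cdot\cO$, with the same $T$, $B$ and $P$. By (1) it leads to the same orbit $G\cdot y$, and so, by (S3), to the same dominant element $h$. Now~\eqref{eqn:h} recovers $h_L$ from $h$, and (S3) for $L$ gives $n\cdot\cO=\cO$.

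(3) Let $w\in W$ and $z\in\fz^\circ$. By (2), $w$ has a representative $\dot w\in N_x$, and $\dot w\cdot(x+z)=x+wz$. So $\sigma(z)$ and $\sigma(wz)$ are conjugate points of $S$. They are equal by Lemma~\ref{lem:once}. By~\eqref{eqn:sigma}, the element
\[
n(w,z)=\gamma(wz)^{-1}\gamma(z)
\]
sends $x+z$ to $x+wz$. It therefore lies in $\dot wG_{x+z}=\dot wL_x$. Since $\fz^\circ$ is connected, its class in $\Gamma$ does not depend on $z$. Call this class $s(w)$. The identity
\[
n(w_1w_2,z)=n(w_1,w_2z)\,n(w_2,z)
\]
shows that the section $s$ is a homomorphism. By Lemma~\ref{lem:gamma}, $n(w,z)$ commutes with $M_y$, which maps onto $A$. Hence $\Gamma=A\times s(W)$.

(4) All Slodowy slices to $\cO^G$ are $G$-conjugate, and the actions of $G$ and $\Gamma$ on $\widehat Y$ commute. So it is enough to treat the slice $S$ above. The graph
\[
C=\{(\gamma(z)L_x^\circ,z)\mid z\in\fz^\circ\}\subset\widehat Y
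\]
is closed and connected, and $\pi(C)=\sigma(\fz^\circ)=S\cap Y$ by Lemma~\ref{lem:once}. By construction $s(w)$ takes the point of $C$ over $z$ to the point of $C$ over $wz$. The translates $a\cdot C$ for $a\in A$ are disjoint, because $A$ acts freely and fixes the coordinate $z$. They are thus the connected components of $\pi^{-1}(S\cap Y)=\Gamma\cdot C$, and each has stabilizer $s(W)$.\qed

\begin{rmk}
By parts (2) and (3), $N$ fixes the isomorphism class of every $L$-equivariant local system on a distinguished orbit. For irreducible local systems, this is the statement checked case by case in~\cite{AHJR3}.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The induced local system}
Let $\cO\subset\cN_L$ be distinguished, and identify $\Gamma$ with $A\times W$ by Theorem~\ref{thm:product}. We view a representation $E$ of $W$ as one of $\Gamma$. Then $\cL_E$ is the local system attached to $E$ by the Galois covering $\varpi$, and involves no choices.

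\begin{prop}\label{prop:quotients}
Let $\cE$ be an irreducible $L$-equivariant local system on $\cO$.
\begin{enumerate}
\item Any simple quotient of $\varpi_*\widetilde\cE$ determines $\cE$ up to isomorphism.
\item Assume~\eqref{eqn:split}. Up to isomorphism, exactly one simple quotient $\overline\cE$ of $\varpi_*\widetilde\cE$ is constant on $S\cap Y$ for some, equivalently every, Slodowy slice $S$ to $\cO^G$. The map $E\mapsto\overline\cE\otimes\cL_E$ is a bijection from $\Irr(\bk[W])$ to the set of isomorphism classes of simple quotients of $\varpi_*\widetilde\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=\cE_x$. By \S\ref{ss:cover}, the quotients of $\varpi_*\widetilde\cE$ correspond to those of
\[
\mathrm{Ind}_A^\Gamma V=V\boxtimes\bk[W].
\]
On restriction to $A$, any such quotient is a direct sum of copies of $V$. This proves (1).

Under~\eqref{eqn:split}, Theorem~\ref{thm:product}(1) shows that $\End_A(V)=\bk$. So $E\mapsto V\boxtimes E$ is an equivalence from representations of $W$ to those representations of $\Gamma$ that restrict on $A$ to sums of copies of $V$; its inverse is $\Hom_A(V,-)$. The simple quotients of $V\boxtimes\bk[W]$ are therefore the $V\boxtimes E$ for $E\in\Irr(\bk[W])$, without repetition.

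By Theorem~\ref{thm:product}(4), $\cL_{V\boxtimes E}$ is constant on $S\cap Y$ if and only if $s(W)$ acts trivially on $V\boxtimes E$, that is, if and only if $E$ is trivial. So $\overline\cE=\cL_{V\boxtimes\bk}$, and $\cL_{V\boxtimes E}=\overline\cE\otimes\cL_E$.
\end{proof}

\subsection{The correspondence}
We now prove Theorem~\ref{thm:main} under hypothesis~\eqref{eqn:split}. For any cuspidal pair $(\cO_L,\cE_L)$, the orbit $\cO_L'$ is distinguished, by (F2) and Proposition~\ref{prop:distinguished}. So Theorem~\ref{thm:product} and Proposition~\ref{prop:quotients} apply to $(\cO_L',\cE_L')$.

The series cover $\fN_{G,\bk}$ by (F1). Suppose that the series of $(L_1,\cO_1,\cE_1)$ and $(L_2,\cO_2,\cE_2)$ share a pair, where $L_1,L_2\in\fL$. By~\eqref{eqn:fourier}, its Fourier transform is
\[
\IC(Y_{(L_1,\cO_1')},\cD_1)\cong\IC(Y_{(L_2,\cO_2')},\cD_2),
\]
where $\cD_i$ is a simple quotient of $\varpi_*\widetilde{\cE_i'}$. Both strata are open and dense in the support, so they meet, and $(L_1,\cO_1')$ is conjugate to $(L_2,\cO_2')$. Hence $L_1=L_2$, and then $\cO_1'=\cO_2'$ by Theorem~\ref{thm:product}(2). Now $\cD_1\cong\cD_2$, so $\cE_1'\cong\cE_2'$ by Proposition~\ref{prop:quotients}(1). Therefore $(\cO_1,\cE_1)=(\cO_2,\cE_2)$. This proves~\eqref{eqn:disjoint}, with no use of the hypothesis on $\bk$.

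The bijection~\eqref{eqn:bijection} is the composite of~\eqref{eqn:fourier} and Proposition~\ref{prop:quotients}(2). It sends $E\in\Irr(\bk[N_G(L)/L])$ to the pair $(\cO,\cE)$ characterized by
\begin{equation}\label{eqn:rule}
\bT_\fg\,\IC(\cO,\cE)\cong\IC\bigl(Y_{(L,\cO_L')},\ \overline{\cE_L'}\otimes\cL_E\bigr).
\end{equation}
None of the choices made in Section~\ref{sec:gamma} enters this rule, so the bijection is canonical.

\subsection{Classical groups}
The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:field}
If $G$ is classical and $\bk$ is big enough, then~\eqref{eqn:split} holds.
\end{lem}

\begin{proof}
Let $\widetilde G$ be the simply connected cover of the derived group of $G$, and let $y\in\cN_G$. Since $G$ is generated by $Z(G)^\circ$ and the image of $\widetilde G$, the group $A_G(y)$ is a quotient of $A_{\widetilde G}(y)$. The latter is a product over the quasi-simple factors of $\widetilde G$. By~\cite[Corollary 6.1.6]{CM}, a factor $\mathrm{SL}(n)$ contributes a cyclic group of order dividing $n$, a symplectic factor contributes an elementary abelian $2$-group, and a spin factor contributes an extension of such a group by a group of order at most $2$. The exponents divide $n$, $2$ and $4$ respectively.

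So $t^m-1$ splits over $\bk$, where $m$ is the exponent of $A_G(y)$. A field of positive characteristic with this property is a splitting field~\cite[Corollary 9.15]{Is}.
\end{proof}

\subsection{Comparison with the original normalization}
The bijection of~\cite{AHJR2} is also given by the rule~\eqref{eqn:rule}, but the local system $\overline\cE$ is singled out there by the property below. Although Theorem~\ref{thm:main} does not depend on it, we show that the two normalizations agree.

\begin{prop}\label{prop:comparison}
In the setting of Proposition~\textup{\ref{prop:quotients}(2)}, decompose $\varpi_*\widetilde\cE$ into indecomposable summands. Exactly one summand has an $\IC$-extension with nonzero restriction to $\cO^G$, and the head of that summand is $\overline\cE$.
\end{prop}

\begin{proof}
The endomorphisms of $\varpi_*\widetilde\cE=\cL_{V\boxtimes\bk[W]}$ are the right multiplications by $\bk[W]$. So the summands are the $\cL_{V\boxtimes\bk[W]\epsilon}$, where $\epsilon$ runs over a complete set of orthogonal primitive idempotents. By equivariance it suffices to compute the stalks of their $\IC$-extensions at $y$. The action map $G\times S\to\fg$ is smooth~\cite[\S2.2]{GG}, so up to a shift we may restrict to $S$ before forming these extensions.

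The semisimple part of $\sigma(z)$ is conjugate to $z$. Hence $\sigma^{-1}(y)=\{0\}$ and $\sigma^{-1}(Y)=\fz^\circ$, and composing with the adjoint quotient shows that $\sigma:\fz\to S$ is finite. It is $W$-invariant by continuity. By the proof of Theorem~\ref{thm:product}(4), it restricts to a Galois covering $\fz^\circ\cong C\to S\cap Y$ with group $W$. Thus the restriction of $\varpi_*\widetilde\cE$ to $S\cap Y$ is $\sigma_*\underline V_{\fz^\circ}$, with $W$ acting by deck transformations.

Since $\fz$ is smooth and $\sigma$ is finite, the $\IC$-extension of this local system is a shift of $\sigma_*\underline V_{\fz}$. Its stalk at $y$ is $V$, on which $W$ acts trivially. So the summand attached to $\epsilon$ has nonzero stalk exactly when $\epsilon$ acts nontrivially on the trivial module $\bk$. This happens for exactly one $\epsilon$, and then $\bk[W]\epsilon$ is the projective cover of $\bk$. The head of that summand is $\cL_{V\boxtimes\bk}=\overline\cE$.
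\end{proof}

\begin{thebibliography}{AHJR3}

\bibitem[AHJR1]{AHJR1}
P.~Achar, A.~Henderson, D.~Juteau and S.~Riche, \emph{Modular generalized Springer correspondence I: the general linear group}, J. Eur. Math. Soc. \textbf{18} (2016), 1405--1436; arXiv:1307.2702.

\bibitem[AHJR2]{AHJR2}
P.~Achar, A.~Henderson, D.~Juteau and S.~Riche, \emph{Modular generalized Springer correspondence II: classical groups}, J. Eur. Math. Soc. \textbf{19} (2017), 1013--1070; arXiv:1404.1096.

\bibitem[AHJR3]{AHJR3}
P.~Achar, A.~Henderson, D.~Juteau and S.~Riche, \emph{Modular generalized Springer correspondence III: exceptional groups}, Math. Ann. \textbf{369} (2017), 247--300; arXiv:1507.00401.

\bibitem[Bo1]{Bo1}
C.~Bonnaf\'e, \emph{A note on centralizers of unipotent elements}, Ital. J. Pure Appl. Math. \textbf{16} (2004), 163--171.

\bibitem[Bo2]{Bo2}
C.~Bonnaf\'e, \emph{Actions of relative Weyl groups. I}, J. Group Theory \textbf{7} (2004), 1--37.

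\bibitem[Bu]{Bu}
M.~Bulois, \emph{Sheets of symmetric Lie algebras and Slodowy slices}, J. Lie Theory \textbf{21} (2011); arXiv:0906.3881.

\bibitem[CM]{CM}
D.~H. Collingwood and W.~M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[Fr]{Fr}
A.~Fr\"uh, \emph{The singular Hitchin fibration, cameral data, and representation theory}, preprint, arXiv:2602.00274.

\bibitem[GG]{GG}
W.~L. Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[Is]{Is}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem[Ju]{Ju}
D.~Juteau, \emph{Decomposition numbers for perverse sheaves}, Ann. Inst. Fourier \textbf{59} (2009), 1177--1229.

\bibitem[Ka]{Ka}
P.~I. Katsylo, \emph{Sections of sheets in a reductive algebraic Lie algebra}, Math. USSR-Izv. \textbf{20} (1983), 449--458.

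\bibitem[Ko]{Ko}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Le]{Le}
E.~Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, Berlin, 2005.

\bibitem[Lu1]{Lu1}
G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem[Lu2]{Lu2}
G.~Lusztig, \emph{Fourier transforms on a semisimple Lie algebra over $\mathbb F_q$}, in: Algebraic groups (Utrecht 1986), Lecture Notes in Math. 1271, Springer, Berlin, 1987, 177--188.

\bibitem[Lu3]{Lu3}
G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras. II}, in: Representations of groups (Banff, 1994), CMS Conf. Proc. 16, Amer. Math. Soc., Providence, 1995, 217--275.

\bibitem[Mi]{Mi}
I.~Mirkovi\'c, \emph{Character sheaves on reductive Lie algebras}, Mosc. Math. J. \textbf{4} (2004), 897--910.

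\end{thebibliography}
\end{document}
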